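# Global superconvergence of free convolutions, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bercovici, Wang and Zhong proved that weak convergence of sums of free, identically distributed variables forces uniform convergence of densities away from at most one point. For non-identical summands this was known only on compact sets where the limit density is positive. We prove the global statement for every infinitesimal array, and also for arrays that are not infinitesimal, whose limits need not be infinitely divisible. The error is $O(\varepsilon^{1/4})$, where $\varepsilon$ is the Lévy distance to the limit. The proof rests on a uniform $1/3$-Hölder estimate for free convolutions of general measures. We also prove a local Berry–Esseen bound of order $L^{1/3}$ in the Lyapunov fraction $L$. All three exponents are optimal.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane and $\overline{\mathbb H}=\mathbb H\cup\mathbb R$. A *law* is a Borel probability measure on $\mathbb R$. It is *nondegenerate* if it is not a point mass. Laws carry the weak topology, which is metrized by the Lévy distance $d_L$. Put
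$$G_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad F_\mu=\frac1{G_\mu},\qquad D_\mu=\{x\in\mathbb R:\ \lim_{y\downarrow0}F_\mu(x+iy)=0\}.$$
If $\nu$ is $\boxplus$-infinitely divisible, then $D_\nu$ is empty or a single point $t_\nu$.

### 1.1 Previous results

Superconvergence was discovered in the free central limit theorem by Bercovici and Voiculescu [BV95], and extended to unbounded summands by Wang [W]. The strongest results I know for additive convolution are the following.

* **Identical summands** (Bercovici–Wang–Zhong [BWZ1, Theorem 4.1]). Suppose $k_n\to\infty$ and $\mu_n^{\boxplus k_n}\to\nu$, with $\nu$ nondegenerate. Then the densities converge uniformly, and in $L^q$ for $q>1$, outside any fixed neighbourhood of $D_\nu$. No rate is given.

* **Infinitesimal arrays** (Bercovici–Ho–Wang–Zhong [BHWZ]). The densities and their derivatives converge uniformly on compact intervals near which the limit is absolutely continuous with positive density. Edges, cusps, gaps and tails are not covered.

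* **Two factors** (Bao–Erdős–Schnelli [BES, Theorem 2.7], after Kargin [K]). Consider two compactly supported nondegenerate laws, one of them supported on more than two points. On compact subsets of the bulk, the density of their convolution is Lipschitz stable under Lévy perturbations of the factors.

* **Regularity.** Biane [Bi97] proved a cube-root bound at zeros of the density when one factor is semicircular. This was extended in [BWZ2] to an infinitely divisible factor and to convolution powers. Moreillon [Mo] treats multi-cut factors with power-law edges. For general factors, the subordination functions are known to be continuous up to the boundary [BBH].

* **Central limit rates.** Chistyakov and Götze [CG13] obtained density expansions for identical summands. For non-identical summands, Maejima and Sakuma [MS] recently proved the bound $CL$ in Kolmogorov distance, improving the bound $CL^{1/2}$ of [CG08].

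### 1.2 New results

Write $\langle a\rangle=(1+|a|^2)^{1/2}$. The chordal metric on the Riemann sphere is
$$\chi(a,b)=\frac{|a-b|}{\langle a\rangle\langle b\rangle},\qquad \chi(a,\infty)=\frac1{\langle a\rangle}.$$
It is at most $1$ and is invariant under $a\mapsto1/a$. Define
$$d_\infty(\nu,\nu')=\sup_{z\in\mathbb H}\chi\big(G_\nu(z),G_{\nu'}(z)\big),\qquad \Delta(\mu)=\inf_{c\in\mathbb R}d_L(\mu,\delta_c).$$

**Theorem A (global superconvergence).** Suppose $\nu_n=\mu_{n1}\boxplus\cdots\boxplus\mu_{nk_n}$ converges weakly to $\nu$, and put $\varepsilon_n=d_L(\nu_n,\nu)$. Assume one of the following.

* **(I)** $\nu$ is nondegenerate and $\max_j\Delta(\mu_{nj})\to0$.
* **(II)** $\liminf_n\min_j\Delta\big(\boxplus_{i\ne j}\mu_{ni}\big)>0$, and $\nu$ is not of the form $\beta\boxplus\beta$ with $\beta$ supported on two points.

Then $D_\nu$ is finite, $\nu$ has a continuous density $p$ on $\mathbb R\setminus D_\nu$, and the following hold, with constants independent of $n$.

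1. For large $n$, $G_{\nu_n}$ extends $\chi$-continuously to $\overline{\mathbb H}$, and $d_\infty(\nu_n,\nu)\le C\varepsilon_n^{1/4}$.

2. Let $U\supset D_\nu$ be open and $E=\mathbb R\setminus U$. For large $n$, $\nu_n$ is absolutely continuous on $E$, and its density $p_n$ satisfies
$$\sup_E|p_n-p|\le C_U\,\varepsilon_n^{1/4},\qquad |p_n(x)-p_n(x')|\le C_U|x-x'|^{1/3}\quad(x,x'\in E).$$
Moreover, $p_n\to p$ in $L^q(E)$ for $1\le q\le\infty$, and in the Hölder norm $C^\theta(E)$ for $0<\theta<1/3$.

3. Suppose $\nu$ is infinitely divisible and $D_\nu=\{t_\nu\}$. For large $n$, $\nu_n$ is absolutely continuous on $\{|x-t_\nu|>C\varepsilon_n^{1/4}\}$, and there
$$|p_n(x)-p(x)|\le C\varepsilon_n^{1/4}\big(1+|x-t_\nu|^{-2}\big).$$

4. All derivatives of $p_n$ converge to those of $p$, locally uniformly on $\{x\notin D_\nu:p(x)>0\}$.

Condition (I) covers every infinitesimal array with a nondegenerate limit, with arbitrary centering. It holds in the setting of [BWZ1], where $\mu_n\to\delta_0$. So Theorem A contains the main theorem of [BWZ1] and the additive array theorem of [BHWZ], which is part 4 under (I).

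Part 1 has no exceptional point. The rate and the shrinking exceptional interval are new even for identical summands. The first condition in (II) says only that no single summand carries all the randomness, and it allows $k_n=2$.

Call a pair of laws $(\mu_1,\mu_2)$ **regular** if both are nondegenerate and they are not translates of one and the same two-point law.

**Theorem B (Hölder regularity and stability).** Let $\mathcal K$ be a compact set of regular pairs. There is $C=C(\mathcal K)$ such that, for $(\mu_1,\mu_2)\in\mathcal K$, $\nu=\mu_1\boxplus\mu_2$ and $G=G_\nu$:

1. $(\operatorname{Im}G)^2\,|G'|\le C\langle G\rangle^6$ on $\mathbb H$.

2. $G$ extends to $\overline{\mathbb H}$, and $\chi(G(z),G(z'))\le C|z-z'|^{1/3}$ there.

3. If $\nu'$ is the convolution of another pair in $\mathcal K$, then $d_\infty(\nu,\nu')\le C\,d_L(\nu,\nu')^{1/4}$.

No assumption is made on moments, supports, densities or divisibility. Regularity of the pair is exactly the right condition:

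**Theorem C.** The map $(\mu_1,\mu_2)\mapsto\mu_1\boxplus\mu_2$, from the weak topology to the metric $d_\infty$, is continuous at a pair if and only if that pair is regular.

For the semicircle density $p_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ we obtain more.

**Theorem D (local Berry–Esseen bound).** There are absolute constants $L_0,C>0$ with the following property. Let $\mu_1,\dots,\mu_k$ have mean zero and variances $\sigma_j^2>0$ with $\sum_j\sigma_j^2=1$. Suppose $L=\sum_j\int|x|^3d\mu_j\le L_0$. Then $\mu_1\boxplus\cdots\boxplus\mu_k$ has a continuous density $p$ on $\mathbb R$, and
$$|p(x)-p_{sc}(x)|\le\frac{CL}{L^{2/3}+(4-x^2)_+}\le CL^{1/3}\qquad(x\in\mathbb R).$$

Section 7 shows that the exponents in Theorems A, B and D cannot be increased.

**Method and credit.** The subordination function is a fixed point of a self-map of $\mathbb H$, as observed by Belinschi and Bercovici [BB]. Belinschi, Bercovici and Ho [BBH] combined this with Heins's theorem on Denjoy–Wolff points to prove continuity. We use a quantitative substitute, in the spirit of Burns–Krantz rigidity [BK]: if a self-map is not close to the identity, its derivative at a fixed point cannot be too close to $1$. This gives Theorem B(1), an inequality of the type Biane found for a semicircular factor. Arrays are then handled by cutting each row in two.

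## 2. Standard facts

**(F1)** If $\mu$ is nondegenerate, then $h_\mu(w)=F_\mu(w)-w$ maps $\mathbb H$ into $\mathbb H$, and $h_\mu(iy)=o(y)$ as $y\to\infty$. It has a representation
$$h_\mu(w)=c+\int\frac{1+tw}{t-w}\,d\sigma(t),\qquad c\in\mathbb R,\quad\sigma\ge0,\quad\sigma(\mathbb R)=\operatorname{Im}h_\mu(i).$$
Weak convergence of laws implies locally uniform convergence of $G_\mu$ and $h_\mu$ [BV93]. If $\mu$ has mean zero and variance $v$, then $|h_\mu(w)|\le v/\operatorname{Im}w$ [Ma].

**(F2)** (Subordination [Bi98, BB].) If $\nu=\mu_1\boxplus\mu_2$, there are unique analytic maps $\omega_1,\omega_2:\mathbb H\to\mathbb H$ with $\omega_j(iy)/iy\to1$ as $y\to\infty$ and
$$F_\nu(z)=F_{\mu_1}(\omega_1(z))=F_{\mu_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.$$
They satisfy $\operatorname{Im}z\le\operatorname{Im}\omega_j(z)\le\operatorname{Im}F_\nu(z)$.

**(F3)** [BV93, Proposition 4.13]
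$$d_L(\mu_1\boxplus\mu_2,\mu_1'\boxplus\mu_2')\le d_L(\mu_1,\mu_1')+d_L(\mu_2,\mu_2').$$

**(F4)** [BV93; BWZ1, Section 2] The Voiculescu transform $\varphi_\mu(w)=F_\mu^{-1}(w)-w$, defined in a truncated cone at infinity, is additive under $\boxplus$. The transforms of infinitely divisible laws are exactly the analytic functions on $\mathbb H$ with $\operatorname{Im}\varphi\le0$ and $\varphi(iy)=o(y)$. For such a law $\nu$, put $H(w)=w+\varphi_\nu(w)$. Then:

* $F_\nu$ extends continuously to $\overline{\mathbb H}$, and $|F_\nu(z)-F_\nu(z')|\ge|z-z'|/2$;
* $H(F_\nu(z))=z$ on $\mathbb H$;
* $F_\nu(H(w))=w$ whenever $w\in\mathbb H$ and $H(w)\in\overline{\mathbb H}$.

We also use Stieltjes inversion: on an open subset of $\mathbb R$ to which $G_\nu$ extends continuously with finite values, $\nu$ is absolutely continuous with density $-\operatorname{Im}G_\nu/\pi$.

Finally, **the set of regular pairs is open**. Indeed, the point masses form a closed set. So do the laws supported on at most two points, and so do the pairs of laws that are translates of each other.

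## 3. Four lemmas

Let $\varrho(w,w')=|w-w'|/|w-\overline{w'}|$ be the pseudo-hyperbolic distance on $\mathbb H$. For an analytic map $f:\mathbb H\to\mathbb H$, put
$$\kappa(f)=\max_{w\in\{i,2i\}}\varrho(f(w),w).$$

**Lemma 1.** If $f:\mathbb H\to\mathbb H$ is analytic and $f(\omega)=\omega$ with $\omega\in\mathbb H$, then
$$|1-f'(\omega)|\ge\frac{\kappa(f)}2\,\frac{(\operatorname{Im}\omega)^2}{\langle\omega\rangle^4}.$$

*Proof.* In the disc coordinate $\zeta=(w-\omega)/(w-\bar\omega)$, Schwarz's lemma shows that $f$ has the form $\zeta\mapsto\zeta g(\zeta)$, with $|g|\le1$ and $g(0)=f'(\omega)$.

Let $r=|\zeta|$. The function $P=1-g$ has nonnegative real part, so the Herglotz formula gives $|P(\zeta)-P(0)|\le\frac{2r}{1-r}\operatorname{Re}P(0)$. Hence $|P(\zeta)|\le\frac{1+r}{1-r}|P(0)|$, and
$$\varrho(f(w),w)=\frac{r|1-g(\zeta)|}{|1-r^2g(\zeta)|}\le\frac{r\,|P(0)|}{(1-r)^2}\le\frac{4\,|1-f'(\omega)|}{(1-r^2)^2}.$$
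For $w\in\{i,2i\}$,
$$1-r^2=\frac{4\operatorname{Im}w\operatorname{Im}\omega}{|w-\bar\omega|^2}\ge\frac{4\operatorname{Im}w\operatorname{Im}\omega}{\langle w\rangle^2\langle\omega\rangle^2}\ge\frac85\,\frac{\operatorname{Im}\omega}{\langle\omega\rangle^2}.$$
This proves the claim with the constant $16/25$ in place of $1/2$. ∎

For a pair of nondegenerate laws and $z\in\overline{\mathbb H}$, define a self-map of $\mathbb H$ by
$$f_z(w)=z+h_{\mu_2}\big(z+h_{\mu_1}(w)\big).$$

**Lemma 2.** If $\mathcal K$ is a compact set of regular pairs, there is $\kappa_0>0$ such that $\kappa(f_z)\ge\kappa_0$ for all pairs in $\mathcal K$ and all $z\in\mathbb H$.

*Proof.* Suppose not. Then there are pairs $(\mu_1^n,\mu_2^n)\to(\mu_1,\mu_2)$ in $\mathcal K$ and points $z_n\in\mathbb H$ whose maps $f_n$ satisfy $f_n(i)\to i$ and $f_n(2i)\to2i$. After passing to a subsequence, either $|z_n|\to\infty$ or $z_n\to z\in\overline{\mathbb H}$.

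*Case 1: $|z_n|\to\infty$.* Put $\zeta_n=z_n+h_{\mu_1^n}(i)$. Then $|\zeta_n|\to\infty$, and $\operatorname{Im}\zeta_n\ge s$ for some $s>0$. For fixed $T$ and large $n$,
$$|G_{\mu_2^n}(\zeta_n)|\le\frac1{|\zeta_n|-T}+\frac{\mu_2^n(\{|x|>T\})}s.$$
By tightness, $G_{\mu_2^n}(\zeta_n)\to0$. Thus $f_n(i)=F_{\mu_2^n}(\zeta_n)-h_{\mu_1^n}(i)\to\infty$, a contradiction.

*Case 2: $z_n\to z$.* Put $A=z+h_{\mu_1}$ and $B=z+h_{\mu_2}$. These are self-maps of $\mathbb H$, and $B\circ A$ fixes $i$ and $2i$. So $B\circ A$ is the identity. By the equality case of the Schwarz–Pick lemma, $A$ is an automorphism of $\mathbb H$, and $B=A^{-1}$.

Since $A$ is onto and $\operatorname{Im}A\ge\operatorname{Im}z$, the point $z$ is real. Since $A(iy)=o(y)$, the map $A$ is not affine. Therefore
$$A(w)=u+\frac v{t-w},\qquad B(w)=t+\frac v{u-w}$$
for some $t,u\in\mathbb R$ and $v>0$. With $c=t+u-z$, this gives
$$F_{\mu_1}(w+t)=w+c-\frac vw=F_{\mu_2}(w+u).$$
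So $\mu_1$ and $\mu_2$ are translates of the law with Cauchy transform $w/(w^2+cw-v)$, which is supported on two points. This contradicts regularity. ∎

For $w\in\mathbb H$, put
$$a_\mu(w)=\frac{\operatorname{Im}h_\mu(w)}{\operatorname{Im}w},\qquad Y(x)=\frac{F_\mu(w)}{w-x}.$$
Since $\int|w-x|^{-2}d\mu(x)=|\operatorname{Im}G_\mu(w)|/\operatorname{Im}w$, we have
$$\int Y\,d\mu=1,\qquad\int|Y|^2d\mu=\frac{\operatorname{Im}F_\mu(w)}{\operatorname{Im}w}=1+a_\mu(w).\tag{1}$$

**Lemma 3.** Suppose $\mu([-R,R])>7/8$ and $\operatorname{Im}h_\mu(i)\ge s$, where $0<s\le1$. Put $M=R+2$. For every $w\in\mathbb H$:

* (a) if $a_\mu(w)\le1$, then $\langle w\rangle\le M\langle F_\mu(w)\rangle$;
* (b) $1/a_\mu(w)\le s^{-1}M^2\langle F_\mu(w)\rangle^2$.

*Proof.* (a) If $|w|>R+2|F_\mu(w)|$, then $|Y|<1/2$ on $[-R,R]$. By (1) and Cauchy–Schwarz,
$$1\le\tfrac12+\big(2\,\mu(\{|x|>R\})\big)^{1/2}<1,$$
which is impossible. So $|w|\le R+2|F_\mu(w)|$, and $\langle w\rangle\le R+2\langle F_\mu(w)\rangle\le M\langle F_\mu(w)\rangle$.

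(b) This is trivial if $a_\mu(w)>1$. Otherwise combine (a) with
$$a_\mu(w)=\int\frac{1+t^2}{|t-w|^2}\,d\sigma(t)\ge\frac s{\langle w\rangle^2},$$
which follows from (F1) and $|t-w|\le\langle t\rangle\langle w\rangle$. ∎

**Lemma 4.** For any laws $\nu,\nu'$ and any $z\in\mathbb H$,
$$\chi(G_\nu(z),G_{\nu'}(z))\le\frac{9\,d_L(\nu,\nu')}{\operatorname{Im}z}.$$

*Proof.* Put $\varepsilon=d_L(\nu,\nu')$ and $y=\operatorname{Im}z$. As $\chi\le1$, we may assume $\varepsilon\le y$. The two distribution functions differ at $t$ by at most $\varepsilon+\nu([t-\varepsilon,t+\varepsilon])$. Also, $|z-x|\le2|z-t|$ when $|x-t|\le\varepsilon$. Integration by parts and Fubini's theorem give
$$|G_\nu(z)-G_{\nu'}(z)|\le\int\frac{\varepsilon+\nu([t-\varepsilon,t+\varepsilon])}{|z-t|^2}\,dt\le\frac{\pi\varepsilon}y+8\varepsilon\int\frac{d\nu(x)}{|z-x|^2}.$$
The right side is at most $(\pi+8|G_\nu(z)|)\,\varepsilon/y\le9\langle G_\nu(z)\rangle\,\varepsilon/y$. ∎

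## 4. Two factors

### Proof of Theorem B

Enlarge $\mathcal K$ so that it is invariant under exchanging the two laws. By compactness, one choice of $R$ and $s$ in Lemma 3 works for all laws occurring in $\mathcal K$.

**Part 1.** Fix $z\in\mathbb H$ and abbreviate
$$F=F_\nu(z),\quad\omega_j=\omega_j(z),\quad a_j=a_{\mu_j}(\omega_j),\quad b_j=h_{\mu_j}'(\omega_j).$$
The Schwarz–Pick lemma gives $|b_j|\le a_j$. By (F2),
$$\omega_2=z+h_{\mu_1}(\omega_1),\qquad\omega_1=z+h_{\mu_2}(\omega_2).\tag{2}$$
Taking imaginary parts gives $a_1\operatorname{Im}\omega_1<\operatorname{Im}\omega_2$ and $a_2\operatorname{Im}\omega_2<\operatorname{Im}\omega_1$. Together with (1) and Lemma 3(b), this yields
$$a_1a_2<1,\qquad a_j\le s^{-1}M^2\langle F\rangle^2,\qquad\operatorname{Im}\omega_j=\frac{\operatorname{Im}F}{1+a_j}.\tag{3}$$

Differentiating (2) gives $(1-b_1b_2)\omega_1'=1+b_2$. Since $F'=(1+b_1)\omega_1'$, we obtain
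$$(1-b_1b_2)F'=(1+b_1)(1+b_2).\tag{4}$$

Because $a_1a_2<1$, we may label the two laws so that $a_1\le1$ at the given point $z$. Then
$$\operatorname{Im}\omega_1\ge\tfrac12\operatorname{Im}F,\qquad\langle\omega_1\rangle\le M\langle F\rangle.\tag{5}$$
By (2), $f_z(\omega_1)=\omega_1$ and $f_z'(\omega_1)=b_1b_2$. Lemmas 1 and 2, with (5), give
$$|1-b_1b_2|\ge\frac{\kappa_0(\operatorname{Im}F)^2}{8M^4\langle F\rangle^4}.\tag{6}$$
By (3), $(1+a_1)(1+a_2)\le4s^{-1}M^2\langle F\rangle^2$. Hence (4) and (6) give
$$(\operatorname{Im}F)^2|F'|\le C_0\langle F\rangle^6,\qquad C_0=\frac{32M^6}{s\kappa_0}.\tag{7}$$
Dividing by $|F|^6$ proves part 1.

**Part 2.** Schwarz–Pick also gives $|F'|\le\operatorname{Im}F/\operatorname{Im}z$. By (7), $|F'|^3\le C_0\langle F\rangle^6(\operatorname{Im}z)^{-2}$, that is,
$$\frac{|F'(z)|}{1+|F(z)|^2}\le C_0^{1/3}(\operatorname{Im}z)^{-2/3}.\tag{8}$$
We now use the classical Hardy–Littlewood argument. Given $z,z'\in\mathbb H$, put $r=|z-z'|$ and integrate (8) along the polygonal path with vertices $z,\ z+ir,\ z'+ir,\ z'$. Chordal distance is at most spherical length, so
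$$\chi(G(z),G(z'))=\chi(F(z),F(z'))\le7C_0^{1/3}r^{1/3}.$$
The extension to $\overline{\mathbb H}$ follows by uniform continuity.

**Part 3.** By part 2, and Lemma 4 applied at $z+ir$,
$$\chi(G_\nu(z),G_{\nu'}(z))\le14C_0^{1/3}r^{1/3}+9\,d_L(\nu,\nu')/r\qquad(r>0).$$
For $\nu\ne\nu'$, take $r=d_L(\nu,\nu')^{3/4}$. ∎

The next lemma locates the singularities. The description of $D_\nu$ goes back to Belinschi [Bel]. We include a short proof that covers unbounded supports.

**Lemma 5.** Let $\nu=\mu_1\boxplus\mu_2$ for a regular pair. Then $D_\nu$ is contained in the finite set
$$\{u_1+u_2:\ \mu_1(\{u_1\})+\mu_2(\{u_2\})\ge1\}.$$
Moreover, $G_\nu$ is bounded on $\mathbb R\setminus U$ for every open $U\supset D_\nu$.

*Proof.* The largest atom of each law has mass less than $1$. So both masses in the displayed condition are bounded below, and the set is finite.

Let $x\in D_\nu$ and $z_n=x+i/n$, so that $F_\nu(z_n)\to0$. By (5) and the identity $\omega_1+\omega_2=z+F$, both sequences $\omega_j(z_n)$ are bounded. By (3), along a subsequence, $\omega_j(z_n)\to u_j\in\mathbb R$ and $a_j\to a_j^*<\infty$. Here $u_1+u_2=x$ and $a_1^*a_2^*\le1$.

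The function $Y$ in (1), formed with $\mu_j$ and $\omega_j(z_n)$, tends to zero uniformly outside any neighbourhood $V$ of $u_j$. Cauchy–Schwarz therefore gives $1\le\mu_j(V)(1+a_j^*)$. Shrinking $V$, we get
$$\mu_1(\{u_1\})+\mu_2(\{u_2\})\ge\frac1{1+a_1^*}+\frac1{1+a_2^*}\ge1.$$

For fixed $r>0$, $G_\nu(x+ir)\to0$ as $|x|\to\infty$. Theorem B(2), with $r$ arbitrarily small, shows that $G_\nu(x)\to0$ as well. Since $G_\nu$ is finite and continuous on $\mathbb R\setminus D_\nu$, the last assertion follows. ∎

### Proof of Theorem C

If a sequence of pairs converges to a regular pair, then a tail of the sequence together with its limit is a compact set of regular pairs. Theorem B(3) and (F3) give continuity.

Now let $\nu$ be the convolution of a pair that is not regular. We find a point $x_0$ where $G_\nu$ has a finite vertical limit $\ell$, and approximating pairs whose convolutions $\nu_n$ have an atom at $x_0$. Then $d_\infty(\nu_n,\nu)\ge\chi(\infty,\ell)>0$ for all $n$, so continuity fails. After translations there are two cases.

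*Case 1: $\mu_2=\delta_0$.* By Fatou's theorem, $G_\nu$ has a finite vertical limit at some $x_0$. Replace $\mu_1$ by $(1-\frac1n)\mu_1+\frac1n\delta_{x_0}$.

*Case 2: $\mu_1=\mu_2=q\delta_0+(1-q)\delta_b$, with $0<q<1$ and $b>0$.* Here $\omega_1=\omega_2$ and $F_{\mu_1}(w)=w(w-b)/(w-qb)$. With $u=\omega_1-qb$ and $v=q(1-q)b^2$, (F2) reads
$$z-b=u+v/u.$$
As $z\to b$, we get $u\to i\sqrt v$. So $F_\nu=2\omega_1-z$ has a nonzero limit at $x_0=b$.

Replace $q$ by $q+1/n$ in $\mu_1$ only. The atom of the first law at $0$ and that of the second at $b$ now have total mass $1+1/n$. The two corresponding spectral projections intersect in a projection of trace at least $1/n$, so $\nu_n(\{b\})\ge1/n$. ∎

The special role of two-point laws in the stability problem was noted in [BES].

## 5. Proof of Theorem A

**Step 1: splitting the rows.** The function $\Delta$ is continuous and translation invariant, and it vanishes exactly on point masses. By (F3),
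$$\Delta(\mu\boxplus\mu')\le\Delta(\mu)+\Delta(\mu').$$
In row $n$, let $P_m$ be the convolution of the first $m$ laws and $T_m$ that of the remaining ones. An empty convolution is $\delta_0$.

Under (I), put $\delta=\Delta(\nu)/3$. For large $n$, let $m$ be the least index with $\Delta(P_m)\ge\delta$. Subadditivity gives
$$\Delta(P_m)=\delta+o(1),\qquad\Delta(T_m)\ge\Delta(\nu_n)-\Delta(P_m)=2\delta+o(1).\tag{9}$$

Under (II), choose $\delta>0$ such that $\Delta(P_{j-1}\boxplus T_j)\ge2\delta$ for all $j$ and all large $n$. In particular $\Delta(P_{k_n-1})\ge2\delta$, so there is a least $m$ with $\Delta(P_m)\ge\delta$. Then $\Delta(T_m)\ge2\delta-\Delta(P_{m-1})>\delta$.

In either case, translate $P_m$ and $T_m$ by opposite amounts to obtain
$$\nu_n=\lambda_n\boxplus\lambda_n',\qquad\Delta(\lambda_n),\ \Delta(\lambda_n')\ge\delta,$$
for large $n$, where $0$ is a median of $\lambda_n$.

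**Step 2: tightness of the factors.** This is known (cf. [CG11]), and here is a direct proof. Fix $0<\eta<1/4$. Since $(\nu_n)$ is tight, there is $y>0$ with $y|\operatorname{Im}G_{\nu_n}(iy)|\ge1-\eta$ for all $n$.

For the pair $(\lambda_n,\lambda_n')$, write $\omega_1(iy)=u+iv$. By (F2), $y\le v\le|F_{\nu_n}(iy)|\le2y$, and
$$\int\frac{v^2}{(x-u)^2+v^2}\,d\lambda_n(x)=v\,|\operatorname{Im}G_{\nu_n}(iy)|\ge1-\eta.$$
Hence $\lambda_n([u-v,u+v])\ge1-2\eta>1/2$. This interval contains the median $0$, so $\lambda_n([-4y,4y])\ge1-2\eta$. Thus $(\lambda_n)$ is tight.

The same argument shows that the translates $\lambda_n'\boxplus\delta_{-c_n}$ are tight, where $c_n$ is a median of $\lambda_n'$. By (F3) and Prokhorov's theorem, the laws $\nu_n\boxplus\delta_{-c_n}$ are then tight. As $(\nu_n)$ is tight, $(c_n)$ is bounded. So $(\lambda_n')$ is tight.

**Step 3: part 1.** Every limit point $(\lambda,\lambda')$ of the pairs $(\lambda_n,\lambda_n')$ consists of nondegenerate laws and satisfies $\lambda\boxplus\lambda'=\nu$. Such a pair is regular:

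* Under (I), (9) gives $\Delta(\lambda)\ne\Delta(\lambda')$, so the two laws are not translates of each other.
* Under (II), if they were translates of one two-point law, then $\nu=\beta\boxplus\beta$ for a suitable translate $\beta$ of that law.

Since regularity is an open condition, the closure of $\{(\lambda_n,\lambda_n'):n\ge n_0\}$ is a compact set of regular pairs for some $n_0$. Theorem B now gives part 1. Lemma 5 and Stieltjes inversion give the assertions about $D_\nu$ and $p$.

**Step 4: parts 2 and 3.** Put $\delta_n=d_\infty(\nu_n,\nu)$. We use the following elementary fact. If $b\in\mathbb C$ and $\chi(a,b)\langle b\rangle\le1/2$, then $a\ne\infty$ and $|a-b|\le2\chi(a,b)\langle b\rangle^2$. This follows from $\langle a\rangle\le\langle b\rangle+|a-b|$. Consequently, for $x\in\mathbb R\setminus D_\nu$,
$$\delta_n\langle G_\nu(x)\rangle\le\tfrac12\quad\Longrightarrow\quad|G_{\nu_n}(x)-G_\nu(x)|\le2\delta_n\langle G_\nu(x)\rangle^2.\tag{10}$$

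By Lemma 5, $G_\nu$ is bounded on $E$. For large $n$, (10) therefore gives absolute continuity on $E$, the uniform rate, and a uniform bound for $G_{\nu_n}$ on $E$. That bound turns Theorem B(2) into the stated Hölder estimate. Interpolating between the two estimates gives convergence in $C^\theta(E)$ for $\theta<1/3$.

For every $T>0$,
$$\|p_n-p\|_{L^1(E)}\le2T\sup_E|p_n-p|+(\nu_n+\nu)(\{|x|>T\}).$$
Tightness gives convergence in $L^1(E)$, and hence in every $L^q(E)$. This proves part 2.

In part 3, (F4) gives $|G_\nu(x)|\le2/|x-t_\nu|$. So (10) applies when $\delta_n\le1/4$ and $|x-t_\nu|>8\delta_n$, and it gives the stated bound.

**Step 5: part 4.** Let $x_0\notin D_\nu$ with $p(x_0)>0$, and put $z_0=x_0+i\eta$. By part 1, for all large $n$ and all small $\eta>0$, the values $F_{\nu_n}(z_0)$ lie in a fixed compact subset of $\mathbb H$. By (3), (5) and (F2), the same is true of $\omega_1(z_0)$ and $\omega_2(z_0)$ for the pairs $(\lambda_n,\lambda_n')$.

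The formula defining $f_z(w)-w$ therefore gives uniformly bounded analytic functions of $(z,w)$ on a bidisc of fixed radius about $(z_0,\omega_1(z_0))$. They vanish at the centre. By (6), their $w$-derivatives at the centre are bounded away from zero.

By the implicit function theorem and Cauchy's estimates, $\omega_1$ continues analytically to a disc $|z-z_0|<r$, with values in a fixed compact subset of $\mathbb H$. The radius $r$ is independent of $n$ and $\eta$. Take $\eta<r/2$. Then the functions $G_{\nu_n}=G_{\lambda_n}\circ\omega_1$ have uniformly bounded analytic continuations to $|z-x_0|<r/2$. By Vitali's theorem, they converge locally uniformly there, together with all derivatives. ∎

## 6. Proof of Theorem D

Write $\nu=\mu_1\boxplus\cdots\boxplus\mu_k$, $G=G_\nu$, $F=F_\nu$, $\nu^{(j)}=\boxplus_{i\ne j}\mu_i$ and $\gamma_j=\int|x|^3d\mu_j$. Note that $\sigma_j^3\le\gamma_j\le L$. Let $g$ be the Cauchy transform of the semicircle law, so that $|g|\le1$ and $g+1/g=z$.

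As in [CG08, MS], we derive a perturbation of this quadratic equation. Theorem A and Lemma 3 let us control it down to the real axis. All constants below are absolute.

**Step 1: preliminary bounds.** If $L_0$ is small enough, then $G$ extends continuously to $\overline{\mathbb H}$, and for all $j$
$$|G-g|\le\tfrac14,\qquad\nu^{(j)}([-3,3])>\tfrac78,\qquad\operatorname{Im}h_{\nu^{(j)}}(i)\ge\tfrac12.\tag{11}$$
It suffices to check this eventually along every sequence of rows with $L\to0$. Such an array is infinitesimal, and its row convolutions converge weakly to the semicircle law [CG08, Theorem 2.6]. Theorem A(1) gives the extension and the first bound. By (F3), the laws $\nu^{(j)}$ have the same limit, uniformly in $j$. This gives the other two bounds, since $\operatorname{Im}h(i)=(\sqrt5-1)/2>1/2$ for the semicircle law.

**Step 2: the perturbed equation.** Fix $z\in\mathbb H$ and put $q=|\operatorname{Im}G|=\operatorname{Im}F/|F|^2$. Let $\omega_j$ be the subordination function belonging to $\mu_j$ in the pair $(\mu_j,\nu^{(j)})$. Put $e_j=\omega_j-F$ and $a_j=a_{\mu_j}(\omega_j)$.

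For $z=iy$ with $y$ large, $e_j=\varphi_{\mu_j}(F)$. Additivity of $\varphi$ and analytic continuation give
$$\sum_je_j=z-F\quad\text{on }\mathbb H.\tag{12}$$

Apply the first inequality in (3) to the pair $(\mu_j,\nu^{(j)})$; it needs only nondegeneracy. With Lemma 3(b) for $\nu^{(j)}$, it gives $a_j\le50\langle F\rangle^2$. Since $|G|\le2$, we obtain
$$1+a_j\le C|F|^2,\qquad\operatorname{Im}\omega_j=\frac{\operatorname{Im}F}{1+a_j}\ge\frac qC.\tag{13}$$

Let $\mathbb E$ denote integration in $x$ against $\mu_j$, and let $Y=F/(\omega_j-x)$. Then
$$e_j=\mathbb E[xY],\qquad Y-1=\frac{x-e_j}{\omega_j-x}=G\,(x-e_j)\,Y.$$
Since $\mathbb Ex=0$, we get $e_j=\mathbb E[x(Y-1)]=G\big(\mathbb E[x^2Y]-e_j^2\big)$. Therefore
$$e_j-\sigma_j^2G=G\,\mathbb E\Big[\frac{x^2(x-e_j)}{\omega_j-x}\Big]-Ge_j^2.\tag{14}$$

We need two bounds on $e_j$.

* By (1), $\mathbb E|Y-1|^2=a_j$, so $|e_j|\le\sigma_j\sqrt{a_j}$. By (13), $|Ge_j|\le C\sigma_j$.
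* By (F1), $|e_j|=|h_{\mu_j}(\omega_j)|\le\sigma_j^2/\operatorname{Im}\omega_j$.

Inserting them in (14) gives
$$|e_j-\sigma_j^2G|\le\frac{|G|\gamma_j+2\sigma_j^2|Ge_j|}{\operatorname{Im}\omega_j}\le\frac{C\gamma_j}q.$$
Sum over $j$, use (12), and multiply by $|G|\le2$. This gives
$$|G-g|\,|G-1/g|=|G^2-zG+1|\le CL/q.$$
As $\operatorname{Im}G<0<\operatorname{Im}(1/g)$, we have $|G-1/g|\ge q$. Hence $q^2|G-g|\le CL$. Letting $z$ tend to the real axis, we obtain
$$p^2\,|p-p_{sc}|\le C_1L\quad\text{on }\mathbb R.\tag{15}$$

**Step 3: conclusion.** Put $\tau=(16C_1L)^{1/3}$ and $I=\{p_{sc}\ge\tau\}$. The set $I$ is empty or an interval containing $0$.

By (11), $p(0)>p_{sc}(0)/2$. By (15), the equality $p=p_{sc}/2$ cannot hold anywhere on $I$. So $p>p_{sc}/2$ on $I$ by continuity, and there $|p-p_{sc}|\le4C_1L/p_{sc}^2$.

Outside $I$, (15) forces $p\le2\tau$, so $|p-p_{sc}|\le2\tau=32C_1L/\tau^2$. In both cases
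$$|p-p_{sc}|\le\frac{32C_1L}{\max(\tau,p_{sc})^2},$$
which proves the theorem. ∎

## 7. The exponents are optimal

For $0<\epsilon<1$, let $\pi_\epsilon$ be the free Poisson law with rate $\epsilon$ and jump size $1$. It has mean and variance $\epsilon$, an atom of mass $1-\epsilon$ at $0$, and support in $[0,(1+\sqrt\epsilon)^2]$. Its Voiculescu transform is $\epsilon+\epsilon/(w-1)$.

**The Hölder exponent $1/3$.** Let $\nu$ be the infinitely divisible law with
$$H(w)=w+\frac1{2w}+\frac1{2(w-2)},\qquad\text{so that}\qquad H(1+v)=1+\frac{v^3}{v^2-1}.$$
Since $H$ has a pole at $0$ and $H(F_\nu(z))=z$, we have $D_\nu=\varnothing$.

For small $\xi>0$, the equation $v^3=\xi(v^2-1)$ has a root $v=\xi^{1/3}(e^{i\pi/3}+o(1))$. By (F4), $F_\nu(1+\xi)=1+v$. Hence
$$p(1)=0,\qquad p(1+\xi)\sim\frac{\sqrt3}{2\pi}\,\xi^{1/3}\quad(\xi\downarrow0).\tag{16}$$
This law is the convolution of the regular pair $(\nu^{\boxplus1/2},\nu^{\boxplus1/2})$, and it equals $(\nu^{\boxplus1/n})^{\boxplus n}$ for every $n$. So the Hölder exponent in Theorems A and B cannot be increased.

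**The rate $\varepsilon^{1/4}$.** Keep this $\nu$. For small $t>0$, put $\epsilon=t^4/(1+t^2)$ and $\nu_\epsilon=\nu\boxplus\pi_\epsilon$. By (F3), $d_L(\nu_\epsilon,\nu)\le\epsilon$. The function $H_\epsilon$ associated with $\nu_\epsilon$ satisfies
$$H_\epsilon(1+it)=1+\frac{it^3}{1+t^2}+\epsilon-\frac{i\epsilon}t=1+\epsilon.$$
By (F4), the density of $\nu_\epsilon$ satisfies
$$p_\epsilon(1+\epsilon)=\frac t{\pi(1+t^2)}\sim\frac{\epsilon^{1/4}}\pi.$$
On the other hand, $p(1+\epsilon)=O(\epsilon^{1/3})$ by (16). So for small $\epsilon$,
$$\|p_\epsilon-p\|_\infty\ge\frac{\epsilon^{1/4}}{2\pi}\ge\frac{d_L(\nu_\epsilon,\nu)^{1/4}}{2\pi}.$$
Take $\epsilon_n\to0$, $k_n=n$ and $\mu_{nj}=\nu_{\epsilon_n}^{\boxplus1/n}$. This shows that the exponent $1/4$ is optimal in Theorems A and B, already for the identically distributed arrays of [BWZ1].

**The rate $L^{1/3}$.** Take one summand equal to the centered version of $\pi_\epsilon$, and $m$ centered semicircular summands of variance $(1-\epsilon)/m$. The first is supported in $[-3,3]$, so $L\le3\epsilon+O(m^{-1/2})\le4\epsilon$ for large $m$. The sum is infinitely divisible, with
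$$H(w)=w+\frac{1-\epsilon}w+\frac\epsilon{w-1}=2+\frac{(w-1)^3+\epsilon}{w(w-1)}.$$
By (F4), $F(2)=1+\epsilon^{1/3}e^{i\pi/3}$. Hence $p(2)\sim\frac{\sqrt3}{2\pi}\epsilon^{1/3}$, while $p_{sc}(2)=0$. Thus $\|p-p_{sc}\|_\infty\ge cL^{1/3}$ for an absolute constant $c>0$ and arbitrarily small $L$.
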